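# THE EXACT DETECTION BOUNDARY FOR SMOOTH SURFACES AND THEIR FRAGMENTS IN A BACKGROUND OF UNIFORM RANDOM POINTS

Claude

*Autonomous unpublished manuscript*

A cloud of $n$ points in $[0,1]^d$ is either uniform or contains a small fraction of points sampled from an unknown $k$-dimensional Hölder$(\alpha,\beta)$ graph, possibly a tiny fragment of one. Known tests succeed once the intensity on the graph exceeds a large multiple of $(n\beta^{d-k})^{\rho}$, where $\rho=k/(k+\alpha(d-k))$. For $\alpha>\max\{1,k/(d-k)\}$ we identify the critical multiple by a variational formula, for all sizes of fragment down to those carrying order $\log n$ points. Above it, one polynomial-time test succeeds without knowing the smoothness, size or position of the fragment. Below it, all tests are asymptotically powerless. The second statement omits one case: $\alpha$ is an integer, $k\ge2$, and the graph does not shrink with $n$.

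The boundary is reached when the information carried by the least favorable surface equals the entropy of the search, which is explicit. The test adds up scores of point patterns along runs of strips in good continuation. The lower bound shows that whenever no such score works, a random surface can be hidden completely.

## 1. Introduction.

> *Where does a wise man hide a leaf? In the forest.* G. K. Chesterton, "The Sign of the Broken Sword."

Imagine that a few points of a cloud were placed on a smooth curve or sheet and all the others were scattered at random. Pure scatter already puts many points on some smooth sheet. We ask exactly how bright and how large a real sheet must be before it can be told from these accidents.

Fix $1\le k<d$ and let $p=d-k$. For $\alpha>1$ put $r=\lceil\alpha\rceil-1$ and, with Euclidean and operator norms,
$$[f]=\sup_{x\ne x'}\frac{\|D^rf(x)-D^rf(x')\|}{\alpha|x-x'|^{\alpha-r}} .$$
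We test
$$\mathbf H_0:\ X_i\overset{\text{i.i.d.}}{\sim}\text{Uniform}[0,1]^d$$
against
$$\mathbf H_1:\ X_i\overset{\text{i.i.d.}}{\sim}(1-\varepsilon_n)\,\text{Uniform}[0,1]^d+\varepsilon_n\,\text{Uniform}(\text{graph}(f)).$$
The unknown map $f:Q\to[0,1]^p$ is defined on an unknown axis-parallel cube $Q\subset[0,1]^k$ of side $s_n$. It obeys $[f]\le\beta$ and $\|D^jf\|\le S$ for $1\le j\le r$. Uniformity on the graph refers to $k$-dimensional volume. The *size* of the graph is
$$V_n=s_n^k\,(n\beta^p)^\rho,\qquad \rho=\frac{k}{k+\alpha p},$$
and its *brightness* is $n\varepsilon_n/V_n$.

1.1. *Detection up to constants.* Arias-Castro, Donoho and Huo [2] considered $d=2$, $s_n=1$ and $1<\alpha\le2$. Their Theorem 3.1 says that a significant-runs algorithm, using neither $\alpha$ nor $\beta$, succeeds when $n\varepsilon_n>T_*n^{1/(1+\alpha)}$. They state a lower bound of the same order with another constant $T_-$. That order is the largest number of uniform points on a Hölder curve [3]. Arias-Castro, Efros and Levi [4] extended the method to all dimensions and degrees of smoothness, again with a large constant. Ni, Cao and Huo [14] refined the analysis of the longest run. These works do not locate the boundary between the possible and the impossible.

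1.2. *An exact boundary.* Section 2 defines a function $\Phi(\tau)$, the least information per unit size carried by a surface of brightness $\tau$. The entropy of the search turns out to be $\Theta\log n$, where
$$\Theta=\Theta(\alpha)=\frac{k+p\sum_{\nu\in\mathbb N_0^k,\,|\nu|\le r}(\alpha-|\nu|)}{k+\alpha p}.$$
For plane curves with $\alpha\le2$ this is $2\alpha/(1+\alpha)$. Informally, Theorem 3.1 says that the detection boundary is
$$V_n\,\Phi(\tau)=\Theta\log n .$$
Apart from the case excluded in the abstract, this has the following consequences.

1. In each dimension and codimension there is one critical brightness for all sizes $V_n\gg\log n$. The minimax risk drops from 1 to 0 there.
2. For $V_n\asymp\log n$ there is again an exact critical brightness $\tau$. When $\tau$ is large, the critical number of points is about $\rho\Theta\log n/\log\tau$.
3. Adapting to $\alpha$, $\beta$, $S$ and $s_n$ costs nothing, even in the constant.
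4. In the setting of [2], $T_*$ and $T_-$ can be taken equal. Their common value is below $1.8\,\beta^{1/(1+\alpha)}$ and does not depend on $S$, whereas the $T_*$ specified in [2] exceeds $14\,\beta^{1/(1+\alpha)}$. The operation count falls from $n^2\log n$ to $n^{4/3}(\log n)^{O(1)}$.

1.3. *Contents.* Section 2 sets up strips and scores. Section 3 gives the algorithm and the main theorem, and Section 4 studies $\Phi$. Sections 5 and 6 analyze the algorithm under $\mathbf H_1$ and $\mathbf H_0$. Section 7 proves the lower bound. Section 8 discusses the constant, open cases and related work. The longer proofs of lemmas are in the Appendix.

Positive constants $C,c$ may depend on fixed parameters, but never on $n$ or on a scale. We write KL for Kullback–Leibler divergence and $\|P-P'\|$ for total variation distance.

## 2. Strips, scores and good continuation.

Let $\mathcal F$ be the set of maps $f:[0,1]^k\to\mathbb R^p$ with $[f]\le1$ whose Taylor coefficients at 0, up to order $r$, lie in $[-1,1]$. It is compact in the supremum norm. Its graphs lie in
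$$\mathcal B=[0,1]^k\times[-H,H]^p,\qquad H=\tbinom{k+r}{r}+k^{(r+1)/2}.$$

Our strips are a version of those in [2, 4]. Fix a width $w$ and a thickness $t$. A *block* is a cube $x_0+[0,w]^k$ with $x_0\in w\mathbb Z^k$. A *strip* over this block is a region
$$\{(x_0+wu,\ t(\pi(u)+y)):(u,y)\in\mathcal B\},$$
where $\pi:\mathbb R^k\to\mathbb R^p$ is a polynomial of degree at most $r$ with integer coefficients. We call $(u,y)$ its *local coordinates*.

Let $e$ be a signed coordinate vector. A strip $\pi'$ over the adjacent block at $x_0+we$ is a *good continuation* of $\pi$ if all coefficients of $\pi'(u)-\pi(u+e)$ are at most $2^{r+1}$ in absolute value. Over a given adjacent block there are
$$\Delta=(2^{r+2}+1)^{p\binom{k+r}{r}}$$
good continuations. The strip *associated* to a map $f$ is obtained by rounding the Taylor coefficients of $u\mapsto f(x_0+wu)/t$ at 0 to the nearest integers.

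**LEMMA 2.1.** *Suppose $[f]w^\alpha\le t$. In the local coordinates of an associated strip, $f$ becomes a member of $\mathcal F$. Associated strips over adjacent blocks are good continuations of each other.*

We next measure the evidence that one strip can hold. For an integer $v\ge1$, let $P^v$ be the law of a Poisson process of intensity $v$ on $\mathcal B$. For a random $f\in\mathcal F$, let $P^v_{f,\lambda}$ be the law obtained by adding points $(u,f(u))$, where the abscissas $u$ form an independent Poisson process of intensity $\lambda v^\rho$. This law is averaged over $f$. With $\Gamma=\log\Delta+4$, define
$$\mathcal K_v(\lambda)=\inf_{\text{laws of }f}\mathrm{KL}(P^v_{f,\lambda}\,\|\,P^v),\qquad
\Phi(\lambda)=\sup_{v\ge1}\frac{\mathcal K_v(\lambda)-\Gamma}{v^\rho}\ \ge0. \tag{2.1}$$
Both are finite (Proposition 4.2). Moreover $\Phi=\lim_v\mathcal K_v/v^\rho$ (Lemma 7.2), so the particular value of $\Gamma$ is immaterial.

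Cut $\mathcal B$ into $q^d$ congruent cells. The *pattern* of a point configuration is its set of occupied cells. A *score* is a triple $(v,q,\psi)$, where $\psi$ is an integer-valued nondecreasing function of the pattern and $e^\psi$ has mean at most 1 under $P^v$.

**LEMMA 2.2.** *For all $v$ and $\lambda$ there is a score $(v,q,\psi)$ whose mean under $P^v_{f,\lambda}$ is at least $\mathcal K_v(\lambda)-2$ for every $f\in\mathcal F$.*

For each cube made of $b^k$ blocks, fix a snake-like ordering in which consecutive blocks are adjacent. A *run* consists of one strip over each block, each a good continuation of the one before. Its *gain* is the sum of $\psi-\log\Delta$ over its strips, with $\psi$ evaluated on the data in local coordinates.

## 3. The multiscale scored-runs algorithm.

The algorithm has one parameter, an integer $R\ge2$ that bounds the smoothness it exploits. Put $J=\lceil\log^2n\rceil$ and $n_\pm=n\pm n^{2/3}$. Extend the data periodically in the last $p$ coordinates.

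For each $r$ the scores form a countable set that does not depend on $\alpha$. List them so that the $j$th has $v\le j$ and $2^{q^d}\le2j$. This is possible because infinitely many scores have $v=q=1$.

Carry out the steps below for every $r\in\{1,\dots,R-1\}$, each of the first $J$ scores, and every integer power $w$ of $1+1/J$ with
$$n^{-1/(k+rp)}\le w\le Jn^{-1/(k+(r+1)p)}.$$

1. *Forming strips.* Define $t$ by $n_+w^kt^p=v$. Let $\mathcal V$ be the set of strips over blocks in $[0,1]^k$ whose coefficients of $u^\nu$ are at most $Jw^{|\nu|}/t$ in absolute value.
2. *Scoring.* Evaluate $\psi$ on every strip of $\mathcal V$.
3. *Finding the best run.* For every cube of $b^k$ blocks with $b\le J$, find the largest gain of a run in $\mathcal V$ by dynamic programming.
4. *Decision.* Reject $\mathbf H_0$ if some gain exceeds $\log|\mathcal V|+\sqrt{\log n}$.

A data point, with its periodic copies, lies in at most $J^{O(1)}|\mathcal V|/n$ strips, and these can be listed directly. Step 3 takes $J^{O(1)}|\mathcal V|$ operations. Up to powers of $J$, the largest dictionary occurs at $r=R-1$ and the largest width. The total cost is therefore $n^{\Theta(R)}(\log n)^{O(1)}$ operations.

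For $a\in(0,\infty]$ define, with $\Theta/\infty=0$,
$$\kappa(a)=\inf\{\lambda>0:\Phi(\lambda)>\Theta/a\}.$$
This depends only on $a,\alpha,k$ and $d$.

**THEOREM 3.1.** *Let $\alpha>\max\{1,k/p\}$ and $\beta,S>0$, and suppose $V_n/\log n\to a\in(0,\infty]$. Then $0<\kappa(a)<\infty$, and the following hold.*

(i) *If $\alpha\le R$ and $\tau>\kappa(a)$, both error probabilities of the algorithm tend to 0, uniformly over $Q$, $f$ and $\varepsilon_n\ge\tau V_n/n$.*

(ii) *Suppose that $\alpha$ is not an integer, or that $k=1$, or that $s_n\to0$. If $\tau<\kappa(a)$ and $\varepsilon_n=\tau V_n/n$, every sequence of tests satisfies*
$$\liminf_{n\to\infty}\Big(P\{\text{reject}\mid\mathbf H_0\}+\sup_{Q,f}P\{\text{accept}\mid\mathbf H_1\}\Big)\ge1 .$$

For a whole graph ($s_n=1$) the critical number of points is thus $\kappa(\infty)(n\beta^p)^\rho$. From now on we assume $\alpha>\max\{1,k/p\}$, which implies $\rho<1/2$.

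## 4. Asymptotics of the threshold.

4.1. *Natural units.* Let $P_0$ be the law of a unit-intensity Poisson process $X$ on $\mathbb R^d$. For a random map $f$, let $P_{f,\lambda}$ be the law of the superposition $X+Y$. Here $Y$ is independent of $X$, lies on the graph of $f$, and has Poisson abscissas of intensity $\lambda$. We also allow intensities $\lambda1_I$.

The dilation $(u,y)\mapsto(Lu,L^\alpha y)$ preserves $[f]$. When $L^k=v^\rho$, it turns the experiment in (2.1) into $P_{f,\lambda}$ against $P_0$, with $f$ defined on $[0,L]^k$.

Suppose a finite process $Y$ has Janossy densities $j(U)$ and correlation functions $\varrho(U)$. By the Mecke formula [13], the density $Z$ of the law of $X+Y$ with respect to $P_0$ satisfies
$$Z(W)=\sum_{U\subset W}j(U),\qquad E_XZ(X+Y)=\sum_{U\subset Y}\varrho(U),\qquad EZ(X)^2=\sum_{i\ge0}\frac1{i!}\int_{(\mathbb R^d)^i}\varrho^2. \tag{4.1}$$
This remains true for sub-probability laws of $Y$. If $X$ has intensity $b$, the terms of the first two sums acquire a factor $b^{-|U|}$.

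In particular $\{Z>1\}$, the event that attains the total variation distance, is increasing. Hence
$$\|\mathrm{Law}(X+Y')-P_0\|\le\|\mathrm{Law}(X+Y)-P_0\| \tag{4.2}$$
whenever $Y'\subset Y$ and $(Y,Y')$ is independent of $X$.

4.2. *Random ripples.* Fix a small $\zeta>0$ and let $\omega(\ell)=\ell^{\alpha-1}\min(\ell,1/\ell)^\zeta$. Fix a smooth $\chi$ that equals 1 on $[-2,2]^k$ and has compact support in $(-3,3)^k$. The *ripple* $g=g_L$, for $L\ge1$, has $p$ independent coordinates, each of the form
$$c_0\sum_{\ell\in2^{\mathbb Z},\,\ell\le L}\ \sum_{j\in\mathbb Z^k}\ell\,\omega(\ell)\,(A_{\ell,j}\chi)(x/\ell-j).$$
The $A_{\ell,j}$ are affine functions with independent coefficients uniform on $[-1,1]$. We call the terms *bumps*.

The layer at scale $\ell$ has $j$th derivative at most $C\ell^{\alpha-j}\min(\ell,1/\ell)^\zeta$ for $j\le r+1$. So we may fix $c_0>0$ such that
$$[g]\le1,\qquad\|D^jg\|\le L^{\alpha-j}\quad(0\le j\le r),$$
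and the same holds for every subsum.

We use ripples in two settings. Distances in them are taken in the supremum norm.

- *Free.* The domain is $\Omega=[0,N]^k$ with $N=L$. There is a formal *root*, declared to be at distance $N$ from every point.
- *Anchored.* Here $k=1$ and $\Omega=(x_0,x_0+N]$ with $1\le N\le L$. The root is $x_0$. The ripple is replaced by $g^+$, the sum of its bumps supported in $(x_0,\infty)$.

A finite set $U\subset\Omega$ is *far* if it has a point at distance at least $N/2$ from the root. In the free setting this just means that $U$ is nonempty.

**LEMMA 4.1.** *In both settings the values of the ripple on $U$ have a joint density bounded by a positive function $\Pi(U)$ with the following properties.*

(a) *In the free setting, $\Pi(U)\le(C\delta^{-C})^{|U|}$ if $U$ is $\delta$-separated and $\delta\le1$.*

(b) *Let $\Xi$ be Poisson of intensity $\lambda$ on $\Omega$, and put $\Sigma_z=\sum_{U\subset\Xi\text{ far}}z^{|U|}\Pi(U)$. There are $\theta\in(0,1)$ and $z=z(\lambda)\in(0,1)$ such that $E\Sigma_z^\theta\le CN^{-c}$.*

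4.3. *The information rate.* The next result gives $0<\kappa(a)<\infty$ and the explicit estimate in item 2 of Section 1.2.

**PROPOSITION 4.2.** (a) *$\Phi(\gamma\lambda)\le\gamma\Phi(\lambda)$ for $0<\gamma<1$.*

(b) *$\Phi(\lambda)=0$ for small $\lambda$.*

(c) *$\Phi(\lambda)=\rho^{-1}\lambda\log\lambda+O(\lambda)$ for $\lambda\ge1$.*

PROOF. (a) Partition $[0,1]^k$ into small cubes. Independently for each cube, keep the data above it with probability $\gamma$, and otherwise resample them from $P^v$. The null law is a product, so the chain rule and convexity show that this multiplies KL by at most $\gamma$. As the mesh tends to 0, the new law tends to $P^v_{f,\gamma\lambda}$. Lower semicontinuity gives $\mathcal K_v(\gamma\lambda)\le\gamma\mathcal K_v(\lambda)$, and (a) follows.

(b) Take $f=g$ in natural units, $z=z(1)$ and $\lambda\le z$. Jensen's inequality and (4.1) give
$$\mathcal K_v(\lambda)\le E\log(1+\Sigma_\lambda)\le\theta^{-1}(\lambda/z)^\theta E\Sigma_z^\theta\le C\lambda^\theta,$$
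since lowering the intensity of $\Xi$ from 1 to $\lambda$ only lowers $\Sigma_z$. For small $\lambda$ this is below $\Gamma$ for all $v$.

(c) Dilate instead so that the planted intensity is 1. The base cube then has volume $m=\lambda v^\rho$ and the background has intensity $b=\lambda^{-1/\rho}$. With $f=g$ and $z=z(1)$,
$$\mathcal K_v(\lambda)\le E\log(1+\Sigma_{1/b})\le m\log\frac1{bz}+E\log(1+\Sigma_z)\le m\log\frac1b+Cm .$$

Conversely, by the entropy bound for Hölder balls [12], there are $e^{Cm}$ tubes of vertical radius 1 such that every admissible graph lies in one of them. Let $N^*$ be the largest number of points in a tube. Under the null, a union bound gives $Eb^{-N^*}\le e^{Cm}$. Under any alternative, $EN^*\ge m$. The variational formula for KL now gives $\mathcal K_v(\lambda)\ge m\log(1/b)-Cm$. ∎

## 5. Behavior under $\mathbf H_1$.

Take the score of Lemma 2.2 and a run of $B$ strips associated to $f$, with $[f]w^\alpha\le t$. Suppose the data are Poisson, with background intensity $v+o(1)$ and planted intensity at least $\lambda v^\rho$ in local coordinates. The scores are independent and bounded. By monotonicity their means are at least $\mathcal K_v(\lambda)-3$. Hoeffding's inequality gives
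$$P\{\text{gain}\ge B(\mathcal K_v(\lambda)-\Gamma)\}\ge1-e^{-cB}. \tag{5.1}$$

Now let $\tau>\kappa(a)$. Choose $\lambda<\tau$ and $v$ such that
$$\mathcal K_v(\lambda)-\Gamma>v^\rho\Theta/a. \tag{5.2}$$
For large $n$ the algorithm uses the corresponding score. Since $r<\alpha\le r+1$, it also uses the largest grid width $w$ for which $\beta w^\alpha\le t$. For this width,
$$w^k\sim v^\rho(n\beta^p)^{-\rho},\qquad \log|\mathcal V|=(\Theta+o(1))\log n .$$
The strips associated to $f$ belong to $\mathcal V$. Indeed, their coefficients are at most $\max(1,S)w^{|\nu|}/t+1/2$, and $Jw^{|\nu|}/t\ge1$.

Adding points can only cause rejection, so we may replace the sample by a Poisson sample of mean size $n_-$.

The density of a planted abscissa is proportional to the volume element of the graph, which is at least 1 and equicontinuous over the class. This density is at least $s_n^{-k}$ at some point of $Q$. Within distance $O(Jw)$ of that point, choose a cube of $B=b^k$ blocks inside $Q$, where $b=\min(J,\lfloor s_n/w\rfloor-1)$. Then $B/\log n\to a/v^\rho$. On these blocks the planted intensity in local coordinates is at least
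$$(1-o(1))\,n\varepsilon_n(w/s_n)^k\ge(1-o(1))\,\tau v^\rho\ge\lambda v^\rho .$$
If $\varepsilon_n\le1/\log n$, the background intensity is $v+o(1)$. Then (5.1) and (5.2) show that the test rejects with probability tending to 1.

If $\varepsilon_n>1/\log n$, use another score, with $v=1$. Fix an integer $K>\Gamma+\Theta/a$. Let $\psi=K$ when all $q^k$ columns of cells are occupied, and $\psi=-1$ otherwise. This is a score for large $q$. The planted intensity per block now tends to infinity, so the mean of $\psi$ tends to $K$ whatever the background. The same argument applies.

## 6. Behavior under $\mathbf H_0$.

Suppose the data are Poisson with intensity $v$ in local coordinates. Fix a cube of $B$ blocks and a first strip. There are $\Delta^{B-1}$ runs from it, and each has $Ee^{\text{gain}}\le\Delta^{-B}$ by independence. Therefore
$$P\{\text{one of these runs has gain}\ge x\}\le e^{-x}. \tag{6.1}$$

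By monotonicity we may replace the sample by a Poisson sample of mean size $n_+$. Since $2Ht<1$ for large $n$, the periodic extension puts a Poisson process of local intensity $v$ in each strip. There are $J^{O(1)}$ choices of $r$, score, $w$ and $b$. Summing (6.1) over these choices and over first strips bounds the rejection probability by $J^{O(1)}e^{-\sqrt{\log n}}+o(1)$, which tends to 0. This proves Theorem 3.1(i).

## 7. Behavior below the threshold.

We work in natural units and prove the following.

**PROPOSITION 7.1.** *Let $L\le\Lambda$ depend on $n$, with $\log\Lambda\sim\log n/(k+\alpha p)$ and $L^k/\log n\to a\in(0,\infty]$. Suppose that $\alpha$ is not an integer, or $k=1$, or $L/\Lambda\to0$. Fix $\lambda<\kappa(a)$ and $\eta,\delta>0$. For large $n$ there is a random map $f$, defined on a random cube of side $L$ in $[0,\Lambda]^k$, such that*
$$[f]\le1+\eta,\qquad\|D^jf\|\le\eta\Lambda^{\alpha-j}\ \ (0\le j\le r),\qquad\|P_{f,\lambda}-P_0\|\le\delta .$$
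*Its values at distinct points have a joint density.*

It suffices to prove this with fixed multiples of $\eta$ and $\delta$. The last assertion will hold because every construction includes an independent ripple.

7.1. *Domination.* Write $P\preceq(M,\delta)$, with $M\ge1$, if $P\phi\le MP_0\phi+\delta$ for all measurable $\phi$ with values in $[0,1]$. We use four rules.

- **(D1)** If $\mathrm{KL}(P\|P_0)\le K$, then $P\preceq(M,(K+1)/\log M)$. This is Markov's inequality for $\log^+Z$, whose $P$-mean is at most $K+1$.
- **(D2)** Independent randomizations that preserve $P_0$ preserve the relation. Examples are shears $(x,y)\mapsto(x,y+u(x))$, the reflection $y\mapsto-y$, and resampling part of space.
- **(D3)** If $P_{f,\lambda}\preceq(M,\delta)$ and $u$ is chosen among $K$ fixed maps, depending on $f$, then $P_{f-u,\lambda}\preceq(KM,\delta)$. To see this, test against the minimum of 1 and the sum of the $K$ sheared copies of $\phi$.
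- **(D4)** Suppose the data over one region obey $(M,\delta)$ and, conditionally on them, the data over a disjoint region obey $(M',\delta')$. Then together they obey $(MM',\delta+\delta')$. Integrate out the second region and truncate at 1.

For $L\ge1$ let $v=\lceil L^{k/\rho}\rceil$. Take a prior within 1 of the infimum in (2.1), dilate it, and restrict it to $[0,L]^k$. We call the result a *near-optimal* map. It satisfies
$$[f]\le1,\qquad\|D^jf\|\le CL^{\alpha-j},\qquad \mathrm{KL}(P_{f,\lambda}\|P_0)\le\Phi(\lambda)v^\rho+\Gamma+1. \tag{7.1}$$

**LEMMA 7.2.** *We have $\mathcal K_v(\lambda)/v^\rho\to\Phi(\lambda)$. For each $\epsilon>0$, near-optimal maps satisfy $P_{f,\lambda}\preceq(e^{(\Phi(\lambda)+\epsilon)L^k},o(1))$ as $L\to\infty$.*

PROOF. By (D2) we may assume $L^k=v^\rho$. Consider $\xi=L^{-k}\log^+Z$ under $P_{f,\lambda}$. By (7.1), $E\xi\le\Phi(\lambda)+o(1)$.

Fix $v_0$ and put $\varphi=(\mathcal K_{v_0}(\lambda)-\Gamma)/v_0^\rho$. Use strips with $w^k=v_0^\rho$ and $t=w^\alpha$, and a cube of $B=\lfloor L/w\rfloor^k$ blocks. The first associated strip has $L^{O(1)}$ possible values. Let $\mathcal E$ be the event that a run from one of them has gain at least $B(\mathcal K_{v_0}(\lambda)-\Gamma)$. By (5.1) and (6.1),
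$$P_{f,\lambda}(\mathcal E)\to1,\qquad P_0(\mathcal E)\le e^{-(\varphi-o(1))L^k}.$$
Since $P_{f,\lambda}\{Z\le x\}\le P_{f,\lambda}(\mathcal E^c)+xP_0(\mathcal E)$, we get $\xi\ge\varphi-o_P(1)$.

Taking the supremum over $v_0$ gives $\xi\ge\Phi(\lambda)-o_P(1)$. As $\xi\ge0$, the bound on its mean forces $\xi\to\Phi(\lambda)$ in probability and in mean. Both claims follow. ∎

7.2. *Shrinking fragments.* First let $a=\infty$ and $L/\Lambda\to0$. Then $\Phi(\lambda)=0$. For near-optimal $f$, rules (D1) and (D2) give $P_{f+\eta g,\lambda}\preceq(M,\delta)$ with $M$ fixed.

Place $f+\eta g$ over one of $\lfloor\Lambda/L\rfloor^k$ disjoint cubes, chosen at random. The likelihood ratios of these cubes, truncated at $M$, are independent under $P_0$ and have mean at least $1-\delta$. Their average has variance $o(1)$. This proves the proposition in this case.

Now let $a<\infty$, so that $L^k\asymp\log n$. Put $E_*=(k+\alpha p)\Theta$. Proposition 4.2(a) gives $a\Phi(\lambda)<\Theta$. By Lemma 7.2 there is $\epsilon>0$ such that $F=f+\eta g$ obeys
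$$P_{F,\lambda}\preceq(M,o(1)),\qquad M=\Lambda^{E_*-\epsilon}.$$
With probability $1-o(1)$ the planted abscissas are $L^{-2}$-separated. Let $Z'$ be the density of the part of $P_{F,\lambda}$ on which this happens, and let $\widetilde Z=\min(Z',M)$. Then $E_0\widetilde Z\to1$.

Choose a cube at random as before. Add to $F$ a polynomial $\pi$ of degree $r$, centered at the corner of the cube, whose coefficients of $x^\nu$ are independent and uniform on $[-\eta\Lambda^{\alpha-|\nu|},\eta\Lambda^{\alpha-|\nu|}]$. The required derivative bounds hold.

Write $\sigma$ for the pair (cube, $\pi$) and $\widetilde Z_\sigma$ for the translated and sheared copy of $\widetilde Z$. The true likelihood ratio is at least $E_\sigma\widetilde Z_\sigma$. So it suffices to show that, for independent $\sigma,\sigma'$,
$$E_{\sigma,\sigma'}E_0\widetilde Z_\sigma\widetilde Z_{\sigma'}\le1+o(1).$$
Fix a small $\epsilon'>0$. There are three kinds of pairs.

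*Different cubes.* The factors are independent, so $E_0\widetilde Z_\sigma\widetilde Z_{\sigma'}\le1$.

*The same cube, with all coefficients of $\pi-\pi'$ at most $\Lambda^{\epsilon'}$ in size.* This has probability at most $\Lambda^{-E_*+C\epsilon'+o(1)}$, and $E_0\widetilde Z_\sigma\widetilde Z_{\sigma'}\le M$. These pairs contribute $o(1)$ when $\epsilon'$ is small.

*The same cube, with some coefficient larger.* The two factors depend only on the data within vertical distance $CL^\alpha$ of $\pi$ and $\pi'$, respectively. They are therefore conditionally independent given the data over $O=\{|\pi-\pi'|\le2CL^\alpha\}$. The Remez inequality of [7] says that a real polynomial of degree $r$ on a cube $Q$ obeys
$$\sup_Q|\cdot|\le(4k|Q|/|O|)^r\sup_O|\cdot| .$$
It gives $|O|\le\Lambda^{-\epsilon'/r+o(1)}$.

The conditional mean of $Z'$ given the data over $O$ is the density corresponding to the planted process restricted to $O$. By Lemma 4.1(a), the $i$th correlation function of that process is at most $(\lambda L^C)^i$. Its integral is at most $(\lambda|O|)^i$. Cauchy–Schwarz and (4.1) give
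$$E_0\widetilde Z_\sigma\widetilde Z_{\sigma'}\le\exp(\lambda^2L^C|O|)=1+o(1).$$
This proves Proposition 7.1 whenever $L/\Lambda\to0$.

7.3. *Whole graphs.* It remains to treat $a=\infty$ when there is no room for many disjoint copies. The next lemma replaces averaging over positions. It says that a small ripple and a slight thinning erase a bounded amount of evidence.

**LEMMA 7.3.** *Fix $\lambda,\eta>0$ and $\gamma\in(0,1)$. In either setting of Section 4.2, let $I\subset\Omega$ be a Borel set and let $I'$ be its part at distance less than $N/2$ from the root. Let $F$ be the sum of $\eta$ times the ripple and an independent random map. Let $\sigma$ be a function of $F$ with at most $K$ values.*

*If $P_{F,\lambda1_I}\preceq(M,\delta)$, then the joint laws of $\sigma$ and the data, for the planted intensities $\gamma\lambda1_I$ and $\gamma\lambda1_{I'}$, differ in total variation by at most*
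$$2\delta+CKMN^{-c}.$$

Apply this in the free setting, where $I'=\varnothing$, with $K=1$. Since $\gamma$ may be taken close to 1, it suffices to construct the following for all $\lambda<\kappa(\infty)$ and $\eta,\delta>0$: a random $f$ on $[0,L]^k$ with
$$[f]\le1+\eta,\qquad\|D^jf\|\le\eta L^{\alpha-j},\qquad P_{f,\lambda}\preceq(M,\delta), \tag{7.2}$$
where $M$ does not depend on $L$. A near-optimal map has all these properties except the middle one, so we must flatten it.

*Noninteger $\alpha$.* Let $s=\alpha-r\in(0,1)$. Take a near-optimal map on $[-L,2L]^k$ and, for this computation, dilate it to $[-1,2]^k$. Let $f_j$ be its convolution with a smooth compactly supported kernel at scale $2^{-j}$. Put $\bar f=K^{-1}\sum_{j=K+1}^{2K}f_j$.

On $[0,1]^k$ we have $\|f-f_j\|_{C^r}\le C2^{-js}$ and $\|D^{r+1}f_j\|\le C2^{j(1-s)}$. Hence the increment of $D^r(f-f_j)$ over a distance $h$ is at most
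$$\alpha h^s+Ch^s\min\{(2^jh)^{1-s},(2^jh)^{-s}\}.$$
The minimum has bounded sum over $j$. So $[f-\bar f]\le1+C/K$ and $\|f-\bar f\|_{C^r}\le C2^{-Ks}$.

Fix $K$ large. The maps $\bar f$ form a bounded set in $C^{r+2}$, so a finite set approximates them as closely as we like in $C^{r+1}$. Subtract the approximant from $f$. Rules (D1) and (D3) give (7.2).

*Integer $\alpha$ and $k=1$.* We join pieces that are pinned at one end.

**LEMMA 7.4.** *Let $k=1$, $\alpha$ an integer, $\lambda<\kappa(\infty)$ and $\eta,\delta\in(0,1)$. There is $M$ such that for every $L$ some random $F$ on $[-L,0]$ has $[F]\le1+3\eta$, $F(0)=\dots=F^{(r)}(0)=0$ and $P_{F,\lambda}\preceq(M,\delta)$.*

Cut $[0,L]$ into $K$ equal intervals. On each, put an independent copy of such an $F$, multiplied by an independent random sign. Working from right to left, add to each copy the degree-$r$ Taylor polynomial, at the junction, of the part already built. The resulting $f^{(r)}$ is continuous and piecewise Lipschitz, so $[f]\le1+3\eta$. By (D2) and (D4), $P_{f,\lambda}\preceq(M^K,K\delta)$.

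At the junctions, $f^{(r)}$ is a symmetric random walk with steps at most $CL/K$. By Kolmogorov's inequality, $\sup|f^{(r)}|\le CL/\sqrt K$ with probability at least $1/2$. On this event, integration from the right gives $|f^{(j)}|\le CL^{\alpha-j}/\sqrt K$. Conditioning on the event at most doubles $M^K$ and $K\delta$. Choosing first $K$ and then $\delta$ gives (7.2). This completes the proof of Proposition 7.1.

7.4. *Proof of Theorem 3.1(ii).* Fix $\tau<\lambda<\kappa(a)$ and a small $\eta$. Put
$$n'=n_+(1-\varepsilon_n),\qquad\beta'=\frac{\beta}{1+\eta},\qquad\Lambda^{k+\alpha p}=n'\beta'^p,\qquad L=s_n\Lambda .$$
Then $L^k/\log n\to a'\le a$ and $\kappa(a')\ge\kappa(a)$, so Proposition 7.1 applies. The map
$$(x,y)\mapsto(x/\Lambda,\ \tfrac12\mathbf 1+\beta'\Lambda^{-\alpha}y)$$
turns unit intensity into $n'$. For small $\eta$ it turns $f$ into a map admissible under $\mathbf H_1$, with volume element $1+O(\eta)$.

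Take a Poisson sample of mean size $n_+$ from the corresponding mixture. In natural units its planted intensity is at most $(1+O(\eta)+o(1))\tau\le\lambda$. By (4.2), its law is within $\delta$ of that of a uniform Poisson sample of mean size $n'$.

Since $n_+-n'=O(n^\rho)=o(\sqrt n)$, that law is within $o(1)$ of the law of a uniform Poisson sample of mean size $n_+$. Selecting $n$ of the points at random, which is possible with probability tending to 1, gives the original experiment. Thus $\mathbf H_0$ is within $\delta+o(1)$ of a mixture of alternatives, and $\delta$ is arbitrary. ∎

## 8. Discussion.

8.1. *The constant for plane curves.* For $d=2$ and $1<\alpha\le2$, with $\gamma_E$ denoting Euler's constant,
$$\kappa(\infty)^{1+\alpha}\le A:=\alpha\,2^{2-\alpha}e^{\alpha(1-\gamma_E)} .$$
This gives $\kappa(\infty)<1.8$, as claimed in Section 1.2.

To prove it, take $m$ points on a Hölder$(\alpha,\beta)$ graph, with consecutive horizontal gaps $d_i$. By Jensen's inequality, consecutive chord slopes differ by at most $\alpha\beta((d_{i-1}+d_i)/2)^{\alpha-1}$. So, given the abscissas, uniform heights fit such a graph with probability at most
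$$G=\prod_{i=3}^m2^{2-\alpha}\alpha\beta\,d_i(d_{i-1}+d_i)^{\alpha-1}.$$

For $m$ planted points and small $S$, the law of large numbers for exponential spacings gives $G^{1/m}\le(1+\eta)A\beta m^{-\alpha}/e$ with probability tending to 1. Under $\mathbf H_0$, the expected number of $m$-sets that lie on a graph and obey this bound is at most $((1+\eta)A\beta n/m^{1+\alpha})^m$. Searching for such a set therefore succeeds when $\tau^{1+\alpha}>(1+\eta)A$. Theorem 3.1(ii) forces $\tau\ge\kappa(\infty)$ for each such $\tau$.

8.2. *What remains open.* We have no closed form for $\Phi$, and we do not treat $\tau=\kappa(a)$. The library of scores grows slowly, so the algorithm is not a practical recipe for moderate $n$.

Part (ii) omits integer $\alpha$ with $k\ge2$ and $s_n\not\to0$, because we cannot flatten such surfaces. The gap disappears if planted *abscissas* are uniform and $\beta\le c\min(1,S)$. In that model a near-optimal map plus a ripple is already admissible. Lemma 7.3 and Section 7.4 then apply to it directly, and the proof of (i) is unchanged.

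8.3. *Relationships to other work.* Good continuation of polynomial pieces goes back to Kolmogorov and Tikhomirov [12], and its use for detection is due to [2, 4]. Lemma 2.2 rests on Csiszár's information projection [8]. The scores are e-values in the sense of [9].

Multiscale unpredictable priors, and the link between path detection and directed polymers, appear in [1], building on [5]. Our dichotomy between bounded and extensive information resembles the equivalence of strong and very strong disorder proved by Junk and Lacoin [11], which also uses a finite-volume criterion. The conditional moment in (4.1) follows the size-biasing idea in [6], and fractional moments are standard in that literature. Noise operators are used to pass from low-degree bounds to total variation in [10].

## APPENDIX

PROOF OF LEMMA 2.1. The map $u\mapsto f(x_0+wu)/t$ has seminorm at most 1, and subtracting $\pi$ leaves Taylor coefficients at most $1/2$. This proves the first claim.

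A coefficient of $\pi'(u)-\pi(u+e)$ is a sum of three errors. Rounding in $\pi'$ contributes at most $1/2$. Re-expanding the rounding errors of $\pi$ contributes at most $2^{r-1}$. The Taylor remainder contributes at most $\alpha\le r+1$. The total is at most $2^{r+1}$. ∎

PROOF OF LEMMA 2.2. Let $\mathcal K^{(q)}$ be the infimum in (2.1) when only the pattern is observed. We first show that $\liminf_q\mathcal K^{(q)}\ge\mathcal K_v(\lambda)$.

Take nearly minimizing priors. Along a subsequence they converge weakly on the compact set $\mathcal F$. Represent a pattern by the centers of its occupied cells. Abscissas are almost surely distinct, so these configurations converge in law to the unrounded ones, under both hypotheses. Joint lower semicontinuity of KL gives the claim. Fix $q$ with $\mathcal K^{(q)}\ge\mathcal K_v(\lambda)-1$.

Let $P$ be the null law of the pattern, with occupation probability $p_0$ per cell. An alternative law has density
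$$Z(A)=E\big[1\{A_Y\subset A\}\,p_0^{-|A_Y|}\big],$$
where $A_Y$ is the pattern of the planted points. This is nondecreasing in $A$ and at least $e^{-\lambda v^\rho}$. Both properties pass to the closure $\mathcal C$ of the convex set of alternative laws.

Let $Z^*P$ minimize $\mathrm{KL}(\cdot\|P)$ on $\mathcal C$. Differentiating along segments shows that $\log Z^*$ has mean at least $\mathcal K^{(q)}$ under every member of $\mathcal C$. Take $\psi=\lfloor\log Z^*\rfloor$. ∎

PROOF OF LEMMA 4.1. *The density bound.* Order $U$ as $x_1,\dots,x_m$. Let $d_i\le d_i'$ be the distances from $x_i$ to its nearest and second nearest predecessors, both capped at its distance from the root. A missing predecessor is at infinite distance. For each $i$ we find a bump, and a bounded direction in its coefficients, that moves the value at $x_i$ by at least $c\,d_i\omega(d_i')$ and moves no earlier value.

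- If $d_i\ge d_i'/8$, take a bump with $\ell\in(d_i/8,d_i/4]$ and $|x_i/\ell-j|\le1$. Its support avoids all predecessors. Vary its constant term.
- Otherwise take $\ell\in(d_i'/8,d_i'/4]$ and $|x_i/\ell-j|\le1$. The support contains only the nearest predecessor, and $\chi=1$ there and at $x_i$. Vary $A_{\ell,j}$ by an affine function that vanishes at that predecessor and has unit slope in the coordinate where the two points differ most.

In the anchored setting these bumps belong to $g^+$.

Condition on all other bumps. The density of the remaining coefficients is at most $C^m$ times the standard Gaussian density. For Gaussian coefficients, the value at $x_i$ given the earlier values has standard deviation at least $c\,d_i\omega(d_i')$. The $p$ coordinates are independent, so we may take
$$\Pi(U)=C^{|U|}\min_{\text{orderings}}\prod_i\big(d_i\,\omega(d_i')\big)^{-p}.$$
Part (a) follows.

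*A tree bound.* Put
$$\phi_1(x)=x^{-(\alpha-\zeta)p}1_{x\ge1},\qquad
\phi_2(x)=x^{-(\alpha+\zeta)p}1_{x<1}+x^{-(2\alpha-1-2\zeta)p}1_{x\ge1}.$$
Let $T$ be the set of points of $U$ at distance less than 1 from another point of $U$ or from the root. Choose $T_0\subset T$ maximal such that $T_0$ together with the root is 10-separated. Each point of $T_0$ has its own partner in $T$ at distance less than 1.

List $T_0$ first, with each point immediately followed by its partner. Then list the rest of $T$, and then $U\setminus T$. Join each point to the predecessor or root that attains $d_i$. The factors in $\Pi$ are bounded as follows.

- A point of $T_0$ has $d_i\ge9$, and its partner has $d'_{i+1}\ge d_i-1$. Their two factors multiply to at most $C\phi_2(d_i)\phi_2(d_{i+1})$.
- Any other point of $T$ has $d_i<10$ and a factor at most $C\phi_2(d_i)$.
- A point of $U\setminus T$ has a factor at most $\phi_1(d_i)$.

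So $\Pi(U)$ is at most $C^{|U|}$ times the weight of a tree. This tree joins $T$ to the root by $\phi_2$-edges and attaches $U\setminus T$ by $\phi_1$-edges.

If $U$ is far, then $\prod_i(1+d_i)\ge N/2$. We may therefore replace $\phi_j$ by $\tilde\phi_j(x)=(1+x)^\zeta\phi_j(x)$ and gain a factor $(N/2)^{-\zeta}$.

*Summation.* Since $\alpha p>k$ and $\alpha>1$, we can choose $\zeta$ and then $\theta<1$ so that
$$(\alpha-\zeta)p-\zeta>k,\qquad\theta(\alpha+\zeta)p<k<\theta\big((2\alpha-1-2\zeta)p-\zeta\big).$$
Then $\tilde\phi_1$ and $\tilde\phi_2^\theta$ have bounded integrals over the position of a point, given its parent. This includes edges to the formal root, because $N^k\tilde\phi_1(N)$ and $N^k\tilde\phi_2(N)^\theta$ are bounded.

Fix $T$ with $|T|=m$. There are at most $(m+1+h)^h\le h!\,e^{m+1+h}$ ways to attach $h$ further labeled points. By the Mecke formula, the sum over all attachments, with a factor $Cz$ per attached point, has mean at most
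$$\sum_{h\ge0}(Cz)^he^{m+1+h}\le2e^{m+1}$$
for small $z$.

There are at most $m!\,e^{m+1}$ trees on $T$ and the root. Apply subadditivity of $x\mapsto x^\theta$ to the sum over $T$ and these trees. Then apply the Mecke formula to $T$ and Jensen's inequality to the attachments. We obtain
$$E\Sigma_z^\theta\le CN^{-\zeta\theta}\sum_{m\ge0}(Cz^\theta)^m,$$
which proves (b) for small $z$. ∎

PROOF OF LEMMA 7.3. Let $T_\gamma$ be the Markov operator that keeps each point with probability $\gamma$ and adds an independent Poisson process of intensity $1-\gamma$. Let $\nabla_U$ be the iterated add-one-point difference over the points of $U$. We use the Poisson chaos expansion and Mehler's formula ([13], Chapters 18 and 20). Every $h\in L^2(P_0)$ has an orthogonal decomposition $h=\sum_jh_j$ with
$$T_\gamma h=\sum_j\gamma^jh_j,\qquad\frac1{i!}\int_{(\mathbb R^d)^i}\|\nabla_Uh\|_2^2\,dU=\sum_j\binom ji\|h_j\|_2^2. \tag{A.1}$$

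Let $Y$ be planted on $F$ with intensity $\lambda1_I$, and let $Y'$ be its part over $I'$. For tests $\phi^b$ with values in $[0,1]$, one for each value $b$ of $\sigma$, we must bound
$$E\,|T_\gamma\phi^\sigma(X+Y)-T_\gamma\phi^\sigma(X+Y')| .$$
The integrand is at most 1. Write $T_\gamma\phi^b=h^b+R^b$, where $h^b$ collects the chaoses of order at most $m$. Then $\|h^b\|_2\le1$ and $\|R^b\|_2\le\gamma^m$.

The law of $X+Y$ obeys $(M,\delta)$, and by (D2) so does that of $X+Y'$. Testing against $\min(1,\sum_b|R^b|)$ shows that the remainders contribute at most $2\delta+2KM\gamma^m$.

For $h=h^b$ we have
$$h(X+Y)-h(X+Y')=\sum_{U\subset Y,\ U\not\subset Y'}\nabla_Uh(X).$$
The abscissas of each such $U$ form a far set. Evaluate $\Pi$ on abscissas, and put
$$\Sigma'=\sum_{U\subset Y}\frac{\|\nabla_Uh\|_2^2}{z^{|U|}\Pi(U)} .$$
By Cauchy–Schwarz, the mean over $X$ of the absolute difference is at most $(\Sigma_z\Sigma')^{1/2}$.

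Given the abscissas, the heights in $U$ have density at most $\eta^{-p|U|}\Pi(U)$. So (A.1) gives $E\Sigma'\le(1+\lambda/(z\eta^p))^m$. By Lemma 4.1(b),
$$E\min\{1,(\Sigma_z\Sigma')^{1/2}\}\le(E\Sigma_z^\theta)^{1/2}(E\Sigma')^{\theta/2}\le C^{m+1}N^{-c}.$$
Sum over $b$, and take $m=\lfloor c'\log N\rfloor$ with $c'$ small. ∎

PROOF OF LEMMA 7.4. It suffices to prove the statement with intensity $\gamma\lambda$, for arbitrary $\gamma<1$ and $\lambda<\kappa(\infty)$. Let $\ell_j=2^{j^3}$ and fix a large $j_0$. By (D2) we may assume $L=\ell_{j_1}$ with $j_1>j_0$.

*Construction.* Take a near-optimal $f$ on $[0,4L]$. Its divergence is at most $\Gamma+1$. Put $G=f+\eta g_{4L}$, and let $x^*$ be independent and uniform on $[2L,4L]$.

For $j_0\le j\le j_1$, let $\pi_j$ be the Taylor polynomial of $G$ at $x^*$, with its coefficients of order $i$ rounded down to multiples of $2^{-j}\ell_j^{\alpha-i}$. These grids are nested, so $\pi_j$ determines all later polynomials. Let $\pi_{j_0-1}$ be the exact Taylor polynomial. With $\chi_j(x)=\chi(3(x-x^*)/\ell_j)$, set
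$$F=G-\pi_{j_1}-\sum_{j=j_0}^{j_1}\chi_j\,(\pi_{j-1}-\pi_j).$$
All derivatives of $F$ up to order $r$ vanish at $x^*$. The $j$th summand has seminorm at most $C2^{-j}$, so $[F]\le1+2\eta$ for large $j_0$. On $[0,x^*-\ell_j]$, the difference $F-G$ is determined by $x^*$ and $\pi_j$.

Given $x^*$, let $P_j$ be the law of the data when points are planted on $F$ with intensity $\gamma\lambda$ over $[0,x^*-\ell_j]$. We claim that
$$E_{x^*}\|P_j-P_{j+1}\|\le Cj^{-2}+C\,2^{Cj^2-cj^3},\qquad j_0\le j<j_1. \tag{A.2}$$
By shearing, it suffices to compare the joint laws of $\pi_j$ and the data planted on $G$.

*Conditional information.* Put $N=2\ell_{j+1}$ and $x_0=x^*-N$. Let $\mathcal C$ be the sequence of strips associated to $f$ at width $N$ and thickness $N^\alpha$. By Lemma 2.1 and (7.1), its entropy is at most $CL/N$.

Consider data planted on $f$ with intensity $\lambda$. Let $K(x)$ be the expected divergence from the null of their conditional law over $[0,x]$, given $\mathcal C$. Then $K$ is nondecreasing and $K(4L)\le\Gamma+1+CL/N$. Consequently
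$$E_{x^*}[K(x^*)-K(x_0)]\le NK(4L)/(2L)\le C. \tag{A.3}$$

Condition on $x^*$, on $\mathcal C$, on these data to the left of $x_0$, and on all bumps not supported in $(x_0,\infty)$. The thinned data for $G$ to the left of $x_0$ can be generated from this information. The remaining ripple $g^+$ keeps its law and is independent of $f$.

By the chain rule and (A.3), the conditional divergence $\mathcal D$ of the data for $f$ over $(x_0,x^*]$ has mean at most $C$. Let $I=(x_0,x^*-\ell_j]$. By (D1) and (D2), the conditional law for $G$ with intensity $\lambda1_I$ obeys
$$\big(2^{j^2},\ C(\mathcal D+1)/j^2\big).$$

*Erasure.* The ripple $g^+$ and its first $r$ derivatives vanish at $x_0$. Hence the conditioning determines the Taylor coefficients of order $i$ of $G$ at $x^*$ to within $CN^{\alpha-i}$. This leaves at most $2^{Cj^2}$ values for $\pi_j$. The anchored case of Lemma 7.3, with $\sigma=\pi_j$ and $I'=(x_0,x^*-\ell_{j+1})$, now gives (A.2).

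*Conclusion.* The right side of (A.2) is summable. For large $j_0$, independent of $j_1$, some value of $x^*$ therefore has $\|P_{j_0}-P_{j_1}\|\le\delta/2$. Fix this value. Under $P_{j_1}$ nothing is planted over $[x^*-L,x^*]$. So the data for $F$ over $[x^*-L,x^*-\ell_{j_0}]$ obey $(1,\delta/2)$.

Translate $x^*$ to 0. Add to $F$ the bumps supported in $(-\ell_{j_0},0)$ of a new, independent ripple $\eta g_1$. Their sum has absolutely continuous finite-dimensional laws on that interval. Given the old $F$, the data over the interval therefore follow a shear of one fixed law that is absolutely continuous with respect to $P_0$. This law obeys $(M,\delta/2)$ for some $M$ independent of $L$. Rule (D4) finishes the proof. ∎
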